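\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\dl{\delta}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\om{\omega}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}
\newcommand\Z{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Miy{\mathrm{Miy}}
\newcommand\IY{\mathrm{IY}}
\newcommand\cH{\mathcal{H}}
\newcommand\hatH{\hat{\cH}}
\newcommand\one{\mathbf{1}}
\newcommand\hf{\tfrac{1}{2}}

\setlist[enumerate,1]{label={\upshape\arabic*.}}

\title{Axial algebras of Monster type with a quasiprimitive Miyamoto group}
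\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal aim of the theory of axial algebras of Monster type $(\al,\bt)$ is to determine the algebras, and the finite simple groups which occur as their Miyamoto groups. We consider finite-dimensional algebras with a non-degenerate Frobenius form, on any number of generators, whose Miyamoto group is quasiprimitive on the axes. In characteristic $0$ or greater than $11$, we show that either the Sakuma bound $|\tau_a\tau_b|\leq 6$ holds for all symmetric pairs of axes, or the algebra is a Jordan algebra, or it is an explicit deformation of a cubic Jordan algebra. In the other odd characteristics $p$, the same holds for the $p'$-part of $|\tau_a\tau_b|$.

A key step is to show that large quotients of the Highwater algebra and of its cover never embed in an algebra with a non-degenerate form. We also prove that no pariah is the Miyamoto group of an algebra of Monster type, in any dimension and any characteristic other than $2$. Here the form is needed only for type $(2,\frac12)$.
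\end{abstract}

\section{Introduction}

An axial algebra of Monster type $(\al,\bt)$ is generated by a set $X$ of idempotents called axes. Each axis $a$ determines an involutory automorphism $\tau_a$, and these generate the Miyamoto group $\Miy(X)$. The Monster, the $3$-transposition groups and many classical groups arise in this way. One would like to classify the algebras, and to know how far they give a common framework for the finite simple groups (see the introductions to \cite{survey, guide}).

The $2$-generated algebras have received the most attention. Sakuma \cite{Sakuma} proved that $|\tau_a\tau_b|\leq 6$ for the algebras of type $(\frac14,\frac1{32})$ coming from vertex operator algebras. Call a pair of axes \emph{symmetric} if the subalgebra that they generate has an automorphism interchanging them. The algebras generated by a symmetric pair were classified by Yabe \cite{yabe}, Franchi and Mainardis \cite{FM}, and Franchi, Mainardis and M\textsuperscript{c}Inroy \cite{FMM}. Their list shows that Sakuma's bound fails when $\bt=\frac12$. The extreme examples are the Highwater algebra $\cH$ \cite{FMS, yabe} and its characteristic $5$ cover $\hatH$, which have type $(2,\frac12)$.

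Much less is known for more generators. The algebras of Jordan type $\eta\neq\frac12$, where one eigenvalue is absent, are classified in \cite{HRS}. For Jordan type $\frac12$, Gorshkov, Shpectorov and Staroletov \cite{GSS} showed that most pairs of axes lie on a curve of axes, and Desmet \cite{Desmet} characterised Jordan algebras in these terms.

In this paper we classify, with no restriction on $(\al,\bt)$ or on the number of generators, the algebras with a quasiprimitive group in which Sakuma's bound fails for a symmetric pair. We work over an algebraically closed field $\FF$ of characteristic $p\neq 2$. All axes are primitive and $X$ is closed under $\Miy(X)$. We call $(A,X)$ \emph{non-degenerate} if $A$ has a non-degenerate Frobenius form with $(a,a)=1$ for all $a\in X$. A permutation group is \emph{quasiprimitive} if all its non-trivial normal subgroups are transitive. Both conditions hold in the situation of most interest, that of a simple algebra with a Frobenius form whose Miyamoto group is simple and transitive on $X$. Finally, a positive integer is \emph{small} if it is at most $6$, or if $p\in\{3,5,7,11\}$ and it equals $p^rm$ with $m\leq 6$.

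\begin{theorem}\label{main}
Let $(A,X)$ be a finite-dimensional non-degenerate axial algebra of Monster type $(\al,\bt)$ such that $\Miy(X)$ is quasiprimitive on $X$. Then one of the following holds:
\begin{enumerate}
\item $\tau_a\tau_b$ has small order for every symmetric pair $a,b\in X$;
\item $\bt=\frac12$ and $A$ is a Jordan algebra;
\item $\bt=\frac12$ and, for some cubic Jordan algebra $J$, either $\al\neq-1,2$ and $A\cong J_\al$, or $\al=-1$ and $A\cong J_{-1}/\la\one\ra$.
\end{enumerate}
\end{theorem}

The algebras $J_\al$ are defined in Section~\ref{sec:algebras}. They are the split spin factors of \cite{splitspin} and four families of dimensions $6$, $9$, $15$ and $27$. Their Miyamoto involutions are those of $J$. So, outside case 1, every group which occurs is already the Miyamoto group of a Jordan algebra.

The pair $(a,\tau_b a)$ is always symmetric. Hence in case 1, for $p=0$ or $p>11$, every product of two Miyamoto involutions has order in $\{1,\dots,6,8,10,12\}$. The last three values would require a non-symmetric $2$-generated algebra with more than six axes, and we know of none. In their absence, $\Miy(X)$ is a $6$-transposition group.

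The main difficulty in Theorem~\ref{main} is that $\Miy(X)$ may be finite, so that there is no algebraic group to start from. We produce one, with no assumption on the action of the Miyamoto group.

\begin{theorem}\label{sakuma}
Let $(A,X)$ be a finite-dimensional non-degenerate axial algebra of Monster type and let $H$ be the identity component of its group of isometric automorphisms. For every symmetric pair $a,b\in X$, the order of $\tau_a\tau_b$ modulo $H$ is small. In particular, if $\Aut(A)$ is finite, then $|\tau_a\tau_b|$ is small.
\end{theorem}

The number $6$ appears here as $2\cdot3$. We show that axes are defined by cubic equations, so a conic containing seven axes consists of axes. No such argument applies to quotients of $\cH$, whose axes can span a space of any dimension. For these we find an obstruction instead (Theorem~\ref{highwater}). Inside a non-degenerate algebra, the $2$-eigenspace of a quotient of $\cH$ or $\hatH$ has dimension at most $1$, or at most $2$ if $p=5$.

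Our last result shows that Monster type does not accommodate all the finite simple groups. It allows any dimension and any number of orbits of axes.

\begin{theorem}\label{sporadic}
Let $(A,X)$ be an axial algebra of Monster type $(\al,\bt)$ over any field of characteristic not $2$. If $(\al,\bt)=(2,\frac12)$, assume that $A$ has a non-degenerate Frobenius form. Then $\Miy(X)$ is not one of the pariahs $J_1$, $J_3$, $J_4$, $Ly$, $O'N$, $Ru$, nor is it the Thompson group $Th$.
\end{theorem}

Two of our methods originate in Jordan type $\frac12$. Finding new axes by polynomial interpolation is the idea of \cite{GSS}, and recognising Jordan algebras by their derivations is that of \cite{Desmet}. We do not classify the algebras in case 1 of Theorem~\ref{main}, which include the Griess algebra.

Section~\ref{sec:background} collects the known results that we use and Section~\ref{sec:algebras} introduces $J_\al$. The cubic equations are found in Section~\ref{sec:cubic} and applied to conics in Section~\ref{sec:conics}. We treat $\cH$ and $\hatH$ in Section~\ref{sec:highwater}. Theorems~\ref{sakuma}, \ref{main} and \ref{sporadic} are then proved in Sections~\ref{sec:pairs}, \ref{sec:classification} and \ref{sec:sporadic}, respectively.

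\section{Background}\label{sec:background}

All algebras are commutative and maps act on the left. We write $L_x$ for multiplication by $x$, $A_\lm(x)$ for its $\lm$-eigenspace, and $\la S\ra$ and $\lla S\rra$ for the subspace and the subalgebra generated by $S$. Fix distinct $\al,\bt\in\FF\setminus\{0,1\}$. An \emph{axis} is a non-zero idempotent $a$ whose eigenspaces satisfy $A_1=\la a\ra$, $A=A_1\oplus A_0\oplus A_\al\oplus A_\bt$ and
\[
A_0A_\lm\subseteq A_\lm,\quad A_\al A_\al\subseteq A_1\oplus A_0,\quad A_\al A_\bt\subseteq A_\bt,\quad A_\bt A_\bt\subseteq A_1\oplus A_0\oplus A_\al .
\]
The \emph{Miyamoto involution} $\tau_a$ fixes $A_+:=A_1\oplus A_0\oplus A_\al$ and negates $A_-:=A_\bt$. The components of $x$ in $A_\lm$ and $A_-$ are written $x_\lm$ and $x_-$. An axial algebra is \emph{baric} if it has a homomorphism to $\FF$ sending the generating axes to $1$.

A \emph{Frobenius form} is a non-zero symmetric bilinear form with $(xy,z)=(x,yz)$. The eigenspaces of an axis $a$ are orthogonal for it, so $\tau_a$ is an isometry. Let $u\otimes v$ denote the operator $w\mapsto(v,w)u$. We call $a$ a \emph{unit axis} if $(a,a)=1$. In this case $a\otimes a$ is the projection onto $A_1(a)$, and so
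\begin{equation}\label{tau}
\tau_a=1-\frac{2}{\bt(\bt-\al)}\big(L_a(L_a-\al)-(1-\al)\,a\otimes a\big).
\end{equation}
This expression has degree $2$ in $a$.

For a pair of axes $(a,b)$, put $\rho:=\tau_b\tau_a$, $a_{2i}:=\rho^ia$, $a_{2i+1}:=\rho^ib$ and $\tau_i:=\tau_{a_i}$. Then
\begin{equation}\label{dihedral}
\tau_ia_j=a_{2i-j}\quad\text{and}\quad\tau_i=\rho^i\tau_0 .
\end{equation}
In particular, $a_i=a_j$ implies $\rho^{i-j}=1$. The pair \emph{satisfies} a polynomial $\sum f_kt^k$ if $\sum f_ka_{i+k}=0$ for all $i\in\Z$. An order greater than $6$ may be infinite.

We need the following part of the classification in \cite{yabe, FM, FMM}. The algebras are described in \cite{HRS, yabe, forbidden, guide}, and those not mentioned here have at most six axes $a_i$.

\begin{theorem}\label{known}
Let $(a,b)$ be a symmetric pair with $|\rho|>6$ and let $B=\lla a,b\rra$. Then $\bt=\frac12$ and one of the following holds:
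\begin{enumerate}
\item $B$ has Jordan type $\frac12$ or is a quotient of an algebra $\IY_3(\al,\frac12,\mu)$, and the pair satisfies $(t-1)(t^2-2\mu t+1)$ for some $\mu\in\FF$;
\item $B$ is a quotient of $\IY_5(\al,\frac12)$ and the pair satisfies $(t-1)^5$;
\item $\al=2$ and $B$ is a quotient of $\cH$, or of $\hatH$ with $p=5$.
\end{enumerate}
In cases $1$ and $2$, $\dim B\leq 6$ and $B$ is spanned by the $a_i$ and vectors fixed by $\rho$. Moreover, $B$ is baric in cases $2$ and $3$, and in case $1$ if $\mu=1$.
\end{theorem}

The facts that we use about $\cH$ and $\hatH$ are in \cite[Sections 3, 4 and 6]{FMM}. Both algebras are baric and have an automorphism $\varphi\colon a_i\mapsto a_{1-i}$ which preserves every ideal. Let $\theta:=\varphi\tau_0$, so that $\theta a_i=a_{i+1}$. For $j\geq1$, put
\[
s_j:=a_0a_j-\hf(a_0+a_j),\qquad c_j:=2a_0-a_j-a_{-j}.
\]
(Our $s_j$ is $s_{\bar0,j}$ in \cite{FMM}.) Then $s_j$ is fixed by $\theta^3$. It is fixed by $\theta$ if $3\nmid j$, and for all $j$ in $\cH$. The vectors $u_j:=3c_j+4s_j$ lie in the $0$-eigenspace of $a_0$, and the vectors $v_j:=c_j-4s_j$ form a basis of its $2$-eigenspace. So the projection $\hatH\to\cH$ is bijective on $2$-eigenspaces. Note that $p\neq3$ here, as $2\neq\frac12$.

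\section{The algebras $J_\al$}\label{sec:algebras}

By a \emph{cubic Jordan algebra} $(J,\cdot)$ we mean either $\FF\oplus S$, where $S$ is the spin factor of a non-degenerate form of rank at least $2$, or the algebra $H_3(C)$ of Hermitian $3\times3$ matrices over a composition algebra $C$ (see \cite{Jacobson}). It has an identity $\one$ and a trace $T$ with $T(\one)=3$, and $T(x,y):=T(x\cdot y)$ is a non-degenerate Frobenius form. It is spanned by its primitive idempotents. Such an idempotent $c$ has trace $1$ and its Peirce decomposition is
\[
J=\la c\ra\oplus\la\one-c\ra\oplus J_0'\oplus J_{1/2},
\]
where $J_0'=J_0(c)\cap\ker T$ satisfies $J_0'\cdot J_0'\subseteq\la\one-c\ra$.

\begin{definition}
For $\al\neq0,1,\frac12$, let $J_\al$ be the space $J$ with product
\begin{equation}\label{star}
x*y:=(1-2\al)\,x\cdot y+\al\big(T(x)y+T(y)x\big)+\tfrac\al2\big(T(x,y)-T(x)T(y)\big)\one .
\end{equation}
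\end{definition}

For $J=\FF\oplus S$ this is the split spin factor of \cite{splitspin}, whose connection with cubic forms is studied in \cite{GMP}. The algebras $J_{-1}/\la\one\ra$ are pseudo-composition algebras, and these were considered as axial algebras in \cite{GMS}.

\begin{proposition}
Every primitive idempotent of $J$ is an axis of type $(\al,\frac12)$ in $J_\al$, with the same Miyamoto involution. It is a unit axis for the Frobenius form $(x,y):=T(x*y)$. This form is non-degenerate if $\al\neq-1,2$, has radical $\la\one\ra$ if $\al=-1$, and has rank $1$ if $\al=2$.
\end{proposition}

\begin{proof}
By \eqref{star}, $\one*x=(1+\al)x$ for all $x$, and $c*c=c$. So $u:=\one-(1+\al)c$ is a $0$-eigenvector of $c$ which acts as a scalar on every eigenspace of $c$. Also $c$ acts as $\al$ on $J_0'$ and as $\frac12$ on $J_{1/2}$, and $J_0'*J_0'\subseteq\la c,u\ra$. The Miyamoto involution of $c$ in $J$ preserves $*$, which gives the rest of the fusion law. Next,
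\begin{equation}\label{form}
(x,y)=T(x*y)=(1-\tfrac\al2)T(x,y)+\tfrac\al2T(x)T(y),
\end{equation}
from which $(c,c)$ and the radical can be read off. Using only \eqref{star}, \eqref{form} and $T(\one,w)=T(w)$, we obtain
\begin{equation}\label{assoc}
\begin{split}
(x*y,w)={}&(1-\tfrac\al2)(1-2\al)\,T(x\cdot y,w)+\tfrac{\al(\al-1)}2T(x)T(y)T(w)\\
&+\al(1-\tfrac\al2)\big(T(x)T(y,w)+T(y)T(x,w)+T(w)T(x,y)\big),
\end{split}
\end{equation}
which is symmetric in $x$, $y$ and $w$.
\end{proof}

For example, let $p>0$ and let $X$ be the set of primitive idempotents of the split Albert algebra over $\FF_{p^r}$. Then $X$ generates $J_\al$ and $\Miy(X)=F_4(p^r)$, for every $\al$.

\section{Cubic equations for axes}\label{sec:cubic}

In this section and the next two, $A$ is an algebra of any dimension with a non-degenerate Frobenius form.

\begin{proposition}\label{cubic}
The set of unit axes of $A$ is the common zero set of a family of polynomial functions of degree at most $3$.
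\end{proposition}

Let $\Omega$ be the set of the ten triples which are permutations of $(0,0,0)$, $(0,\al,\al)$, $(0,\bt,\bt)$ or $(\al,\bt,\bt)$.

\begin{lemma}\label{separate}
For each point of $\{0,\al,\bt\}^3\setminus\Omega$, there is a polynomial in $\lm_1,\lm_2,\lm_3$ of degree at most $3$ which vanishes on $\Omega$ but not at that point.
\end{lemma}

\begin{proof}
Put $\mu_i=\lm_i-\bt$ and $\epsilon_i=1-2\lm_i/\al$. On the cube $\{0,\al\}^3$ we have $\epsilon_i=\pm1$, and $\Omega$ meets the cube in the set $\Omega_0$ given by $\epsilon_1\epsilon_3=\epsilon_2$. These four points are affinely independent. So there is an affine function $\ell$ which agrees with $\mu_1/\mu_3$ on $\Omega_0$. On the cube, $\mu_1/\mu_3$ is a product of non-constant affine functions of $\epsilon_1$ and of $\epsilon_3$. Hence $\mu_1/\mu_3-\ell$ is a non-zero multiple of $\epsilon_1\epsilon_3-\epsilon_2$ there.

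The cubic $\mu_2(\mu_1-\mu_3\ell)$ therefore vanishes on $\Omega$. It is non-zero on the rest of the cube and on $\{0,\al\}^2\times\{\bt\}$. Up to permutations, this leaves only $(\bt,\bt,\bt)$. The quadric $g=\sum_i\lm_i(\lm_i-\al)-2\bt(\bt-\al)$ is non-zero at this point and vanishes on $\Omega\setminus\Omega_0$. We take $g-\mu_2\mu_3\ell'$, where $\ell'$ is affine and agrees with $g/(\mu_2\mu_3)$ on $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{cubic}$]
Write $L=L_a$. The equations
\begin{equation}\label{first}
a^2=a,\qquad(a,a)=1,\qquad L(L-\al)(L-\bt)=(1-\al)(1-\bt)\,a\otimes a
\end{equation}
have degree at most $3$. They say that $a$ is an idempotent of norm $1$ and that $L$ is semisimple on $a^\perp$ with eigenvalues in $\{0,\al,\bt\}$. Assume that they hold. As the form is non-degenerate and $(xy,a)=(Lx,y)$, the fusion law is equivalent to
\[
(A_{\lm_1}A_{\lm_2},A_{\lm_3})=0\quad\text{for all }(\lm_1,\lm_2,\lm_3)\in\{0,\al,\bt\}^3\setminus\Omega .
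\]
For $f=\sum f_{ijk}\lm_1^i\lm_2^j\lm_3^k$, let $\Phi_f(x,y,z):=\sum f_{ijk}\big((L^ix)(L^jy),L^kz\big)$. On eigenvectors this equals $f(\lm_1,\lm_2,\lm_3)(xy,z)$. Put $x^\circ=x-(a,x)a$. By Lemma~\ref{separate}, the fusion law holds if and only if $\Phi_f(x^\circ,y^\circ,z^\circ)=0$ for all $x,y,z\in A$ and all $f$ of degree at most $3$ vanishing on $\Omega$.

Now $\Phi_f(a,y,z)=(h(L)y,z)$, where $h(t)=tf(1,t,t)$. So $\Phi_f(x^\circ,y^\circ,z^\circ)$ is a linear combination of $\Phi_f(x,y,z)$, of three terms like $(a,x)(h(L)y,z)$, and of $(a,x)(a,y)(a,z)$. By \eqref{first}, we may replace each $h(L)$ by a polynomial of degree at most $2$ in $L$ plus a multiple of $a\otimes a$. All the terms then have degree at most $3$ in $a$.
\end{proof}

\section{Conics of axes}\label{sec:conics}

In this section $\bt=\frac12$ and $q:=\al-\frac12$.

\begin{definition}
A \emph{conic of axes} through $a$ is a family of unit axes $a(t)=c+te+t^{-1}f$, for $t\in\FF^\times$, such that $e\neq0$, $a(1)=a$ and $\tau_{a(s)}a(t)=a(s^2/t)$ for all $s,t$.
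\end{definition}

\begin{lemma}\label{interpolate}
Suppose that a pair of unit axes has $a_i=c(i)+\zeta^ie+\zeta^{-i}f$ for all $i$, where $c$ is a polynomial with coefficients in $A$, $e\neq0$, and $\zeta\in\FF^\times$ has order greater than $6$. Then $c(0)+te+t^{-1}f$ is a conic of axes.
\end{lemma}

\begin{proof}
The elements $\zeta^k$, $|k|\leq3$, are distinct. So if $P_k$ are polynomials with $\sum_{|k|\leq3}P_k(i)\zeta^{ki}=0$ for all $i\in\Z$, then every $P_k(0)$ is zero. In such an identity we may therefore replace $(i,\zeta^i)$ by $(0,t)$. Applied to the equations of Proposition~\ref{cubic}, this shows that $a(t)$ is a unit axis. By \eqref{tau}, it also applies to $\tau_ia_j=a_{2i-j}$, first in $i$ and then in $j$. This gives $\tau_{a(s)}a(t)=a(s^2/t)$.
\end{proof}

Fix a unit axis $a$ and put $K=L_a-\frac12$. This is zero on $A_-$ and acts as $\frac12$, $-\frac12$ and $q$ on $A_1$, $A_0$ and $A_\al$. A derivation $D$ is \emph{odd} if it anticommutes with $\tau_a$. If $D$ is odd and $x=Da$, then $[D,K]=L_x$ gives
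\begin{equation}\label{Dx}
Dw=x\,(K^{-1}w)\quad(w\in A_+),\qquad Dw=-K^{-1}(xw)\quad(w\in A_-).
\end{equation}
For $x,y\in A_-$, write
\[
xy=\hf(x,y)a+U(x,y)+V(x,y),
\]
with $U(x,y)\in A_0$ and $V(x,y)\in A_\al$. We set $U(x)=U(x,x)$ and $V(x)=V(x,x)$.

\begin{lemma}\label{conic}
Let $a(t)$ be a conic of axes through $a$, with tangent vector $x=e-f$. Put $n=(x,x)$, $U=U(x)$ and $V=V(x)$.
\begin{enumerate}
\item There is an odd skew-adjoint derivation $D$ with $Da=x$, $D^2x=x$ and $D(x^2)=0$. The conic spans $\la a,x,2U-V/q\ra$ and generates $B=\la a,x,U,V\ra$.
\item If $V=0$, then $n=-\frac12$.
\item If $V\neq0$, then $n=\frac{\al-2}4$ and, with $\gm=-\frac{q^2}4$,
\[
Vx=\gm x,\qquad Ux=-\tfrac{1+\al}{16}x,\qquad(V^2)_0=2(1-\al)\gm U .
\]
Moreover, $z:=(1+\al)a-8U$ acts on $B$ as $1+\al$ and has $(z,z)=3(1+\al)$. It spans the space of elements of $B$ which act on $B$ as scalars.
\end{enumerate}
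\end{lemma}

\begin{proof}
The isometric automorphism $g(t)=\tau_{a(t)}\tau_a$ is inverted by $\tau_a$ and maps $a(s)$ to $a(t^2s)$. So $D=\frac12g'(1)$ is an odd skew-adjoint derivation with $Dc=0$, $De=e$ and $Df=-f$. Thus $Da=x\neq0$ and $D^2x=x$. As $\bt=\frac12$, the vector $(a(t)-a)^2=a+a(t)-2aa(t)$ is fixed by $\tau_a$ and $\tau_{a(t)}$. It equals $(t-1)^2(e-t^{-1}f)^2$, so $g(t)$ fixes $(e-t^{-1}f)^2$. Differentiating at $t=1$ gives $D(x^2)=0$.

The conic spans $\la a,x,Dx\ra$. By \eqref{Dx},
\[
Dx=-na+2U-V/q,\qquad DU=-2Ux,\qquad DV=Vx/q .
\]
So $D(x^2)=0$ and $D^2x=x$ become
\[
\tfrac n2x-2Ux+Vx/q=0\quad\text{and}\quad-nx-4Ux-Vx/q^2=x .
\]
Hence $Vx=\gm x$ and $Ux=\eta x$, where $2\al\gm=-q^2(1+2n)$ and $\eta=\frac n4+\frac\gm{2q}$. This proves the second claim. Apply $D$ to $Vx=\gm x$ and to $Ux=\eta x$, and take components in $A_0$ and $A_\al$. We get
\begin{align*}
(V^2)_0&=2(1-\al)\gm U,&UV&=(\tfrac{n\al}2-\tfrac\gm q)V,\\
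U^2&=2\eta U,&UV&=2(1-\al)\eta V.
\end{align*}
So $\la a,x,U,V\ra$ is a subalgebra, which completes the first claim.

Suppose that $V\neq0$. The two expressions for $UV$ give $nq^2=(2-\al)\gm$, and the values of $\gm$, $n$ and $\eta$ follow. The action of $z$ is now immediate, as is its norm, since $(U,U)=(U,x^2)=\eta n$. An element acting as a scalar lies in $\la a,U\ra$, and $a$ is not such an element. This gives the last assertion, on noting that $U=0$ forces $\al=-1$ and $z=0$.
\end{proof}

\begin{lemma}\label{nonisotropic}
The tangent vector $x$ of a conic of axes has $(x,x)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $n=0$. By Lemma~\ref{conic}, $V\neq0$ and $\al=2$. So $p\neq3$ and $U\neq0$. Let $N$ be the restriction of $D^2$ to $A_+$ and put $y=Na$. Then $y=y_0+y_\al$, where $y_0=2U$ and $y_\al=-V/q$ are non-zero. With respect to $A_1\oplus A_0\oplus A_\al$, write
\[
N=\begin{pmatrix}0&a\otimes y_0&a\otimes y_\al\\y_0\otimes a&P&R\\y_\al\otimes a&R^*&S\end{pmatrix},\qquad
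K=\begin{pmatrix}\frac12&&\\&-\frac12&\\&&\frac32\end{pmatrix}.
\]
We have $Ny_\al=-\gm y/q^2=\frac14y$, so $Ry_\al=\frac14y_0$ and $Sy_\al=\frac14y_\al$. Since $L_{Dw}=[D,L_w]$, $KA_-=0$ and $D^4a=D^2a$, on $A_+$ we have
\[
L_y=NK+KN=N^2K+6NKN+KN^2 .
\]
The $(\al,\al)$ and $(0,\al)$ blocks of the second equality are
\[
S(4S-1)=-2\,y_\al\otimes y_\al\quad\text{and}\quad-2PR+10RS+4\,y_0\otimes y_\al=R .
\]
By the fusion law, $L_{y_0}$ and $L_{y_\al}$ are the block diagonal and the off-diagonal parts of $NK+KN$. Also $L_{y_0}-3L_{y_\al}=2L_{x^2}$ commutes with $N$. The $(0,\al)$ block of this commutator gives
\[
2PR-6RS+6\,y_0\otimes y_\al=0 .
\]
Adding the last two equations, $R(4S-1)=-10\,y_0\otimes y_\al$. So $RS(4S-1)$ equals both $-\frac12y_0\otimes y_\al$ and $-\frac52y_0\otimes y_\al$. Thus $y_0\otimes y_\al=0$, which is impossible for a non-degenerate form.
\end{proof}

\section{The Highwater algebra and its cover}\label{sec:highwater}

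From now on, put $k=5$ if $p\neq5$ and $k=7$ if $p=5$. In this section $(\al,\bt)=(2,\frac12)$, and our goal is the following.

\begin{theorem}\label{highwater}
Let $a$ and $b$ be unit axes in an algebra $A$ with a non-degenerate Frobenius form. Suppose that $B=\lla a,b\rra$ is a quotient of $\cH$, or of $\hatH$ with $p=5$. Then $B_2(a)$ has dimension at most $1$ if $p\neq5$, and at most $2$ if $p=5$. Moreover, $(a,b)$ satisfies $(t^m-1)^k$ for some $m\leq6$.
\end{theorem}

The automorphism $\theta$ of $B$ need not extend to $A$, so we first enlarge $A$ as a module. Let $M=A\oplus A$, with half the sum of the two forms. Let $w\in B$ act on $M$ by the self-adjoint operator $(L_w,L_{\varphi w})$, which we again call $L_w$. Put $\tau=(\tau_0,\tau_1)$ and define $\theta$ on $M$ to be $\tau$ followed by the interchange of the summands. Then $\theta$ is an isometry inverted by $\tau$, and $\theta L_w\theta^{-1}=L_{\theta w}$.

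We identify $w\in B$ with $(w,\varphi w)\in M$, which respects the actions of $\theta$ and $B$. The subspace $B^-=\{(w,-\varphi w):w\in B\}$ is also invariant under these actions, and $B\cap B^-=0$. All operators below are computed modulo $B^-\otimes B^-$. This space is closed under multiplication on either side by the operators that we use. As the form is non-degenerate, the tensor square $B\otimes B$ embeds in the space of operators modulo $B^-\otimes B^-$.

Let $\Pi$ be the projection onto the $2$-eigenspace of $L_a$ in $M$. The operator $K=L_a-\frac12$ is zero where $\tau=-1$. On the fixed space $M_+$ of $\tau$, and with our convention,
\[
K=-\hf+2\Pi+a\otimes a .
\]
Let $\Delta=\frac12(\theta+\theta^{-1})-1$, which preserves $M_+$. For $f,g$ in the polynomial ring $\FF[d]$, define
\[
Q(f)=\Pi f(\Delta)\Pi,\qquad y(f)=\Pi f(\Delta)a,\qquad\{f,g\}=[Q(f),Q(g)].
\]
Define polynomials $\dl_j$ by $\dl_j\big(\frac12(t+t^{-1})-1\big)=\frac12(t^j+t^{-j})-1$. They form a basis of $d\,\FF[d]$, with $\dl_1=d$ and $\dl_2=4d+2d^2$.

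\begin{lemma}\label{cyclic}
We have $y(\dl_j)=-\frac18v_j$, and $Q(g)y(f)=\frac14y(fg)$ for all $f,g\in d\,\FF[d]$.
\end{lemma}

\begin{proof}
The first claim follows from $c_j=-2\dl_j(\Delta)a$ and $4c_j=u_j+v_j$. The second is an identity in the $2$-eigenspace of $B$, so it is enough to prove it in $\cH$. There $\Delta s_j=0$, and so $Q(g)v_j=\Pi g(\Delta)c_j=-2y(g\dl_j)$.
\end{proof}

Hence $B_2=B_2(a)$ is an $\FF[d]$-module generated by $y:=y(d)$. For $f\in d\,\FF[d]$, the operator $Q(f)$ acts on it as $f/4$, and $y(f)=(f/d)y$. We view $B_2\otimes B_2$ as an $\FF[d,d']$-module, with $d$ acting on the first factor and $d'$ on the second. We write $f'$ for $f(d')$.

\begin{lemma}\label{relation}
Let $\dl=\dl_j$, where $3\nmid j$, and let $g\in d\,\FF[d]$. Then
\begin{multline*}
6\{\dl,\dl g\}+2\{\dl^2,g\}-6\{\dl,g\}-8\big(Q(\dl)\{\dl,g\}+\{\dl,g\}Q(\dl)\big)\\
=\frac{2\dl\dl'(g-g')+3(g\dl'-\dl g')}{dd'}\;y\otimes y .
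\end{multline*}
\end{lemma}

\begin{proof}
Put $h=1+\dl$ and $N=h(\Delta)Kh(\Delta)$. The operator $\theta^j-\theta^{-j}$ maps $M_+$ into the kernel of $K$. So, on $M_+$, we have $\theta^jK\theta^{-j}+\theta^{-j}K\theta^j=2N$ and $L_{c_j}=2K-2N$. By the fusion law, $(1-\Pi)L_{u_j}\Pi=0=\Pi L_{v_j}\Pi$. These two equations give
\[
L_{s_j}\Pi=\tfrac32N\Pi-2\Pi N\Pi+\tfrac34\Pi .
\]
As $\theta$ fixes $s_j$, the operator $\Pi g(\Delta)L_{s_j}\Pi$ is self-adjoint. That is,
\[
3\big(\Pi Ng(\Delta)\Pi-\Pi g(\Delta)N\Pi\big)=4[\Pi N\Pi,Q(g)].
\]
For every $f$, we have $\Pi Nf(\Delta)\Pi=-\frac12Q(h^2f)+2Q(h)Q(hf)+y(h)\otimes y(hf)$. Therefore
\begin{multline*}
6\{h,hg\}+2\{h^2,g\}-8[Q(h)^2,Q(g)]\\
=4[y(h)\otimes y(h),Q(g)]-3\big(y(h)\otimes y(hg)-y(hg)\otimes y(h)\big).
\end{multline*}
Now substitute $h=1+\dl$. On the right, use $y(1)=0$ and Lemma~\ref{cyclic}.
\end{proof}

These relations determine enough commutators for the Jacobi identity to become a condition on $B$ alone.

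\begin{lemma}\label{jacobi}
Either $\dim B_2\leq1$, or $p=5$ and the annihilator of $B_2$ is generated by $d^2$ or by $d^2-4$.
\end{lemma}

\begin{proof}
Put $m_{ij}=\{d^i,d^j\}$, $\sg=d+d'$, $\pi=dd'$ and $\om=(d-d')\,y\otimes y$. When $\{\dl,g\}\in B_2\otimes B_2$, the last two terms on the left in Lemma~\ref{relation} sum to $-(6+2\dl+2\dl')\{\dl,g\}$. Taking $\dl=d$ and $g=d,d^2,d^3$ in turn, we get
\begin{gather}
m_{12}=\hf\om,\qquad m_{13}=\hf(\sg+2)\om,\notag\\
6m_{14}+2m_{23}=(3\sg^2+8\sg-2\pi+6)\om.\label{m1}
\end{gather}
Next take $\dl=\dl_2$ and $g=d$. Then $\{\dl,g\}=-\om$,
\[
\{\dl,\dl g\}=(4\sg+16)\om+4m_{23},\qquad\{\dl^2,g\}=-(8\sg+24)\om-4m_{14},
\]
and $\dl+\dl'=2\sg^2+4\sg-4\pi$. The right-hand side is $(16\sg+8\pi+26)\om$. So
\begin{equation}\label{m2}
2m_{14}-6m_{23}=(\sg^2-4\pi+7)\om .
\end{equation}

Suppose first that $p\neq5$. Solving \eqref{m1} and \eqref{m2},
\[
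20m_{23}=(8\sg+10\pi-15)\om,\qquad20m_{14}=(10\sg^2+24\sg-10\pi+25)\om .
\]
The case $\dl=g=\dl_2$ reads
\[
8m_{12}+8m_{13}+2m_{14}+4m_{23}+m_{24}=\hf(\sg+2)(2\sg+\pi+4)\om,
\]
whence $m_{24}=\frac12(\sg\pi-8\sg-15)\om$. For $j=3,4$, the Jacobi identity for $Q(d)$, $Q(d^2)$ and $Q(d^j)$ is
\[
(d-d')m_{2j}-(d^2-d'^2)m_{1j}+(d^j-d'^j)m_{12}=0 .
\]
On substituting, we find that $(d-d')\om$ is annihilated by $3(4\sg+5)$ and by $3(8\sg^2+35\sg+50)$. But
\[
4(8\sg^2+35\sg+50)-(8\sg+25)(4\sg+5)=75
\]
and $p\neq3,5$. So $(d-d')\om=0$, that is, $d^2y\otimes y-2\,dy\otimes dy+y\otimes d^2y=0$. Reducing both factors modulo $\la y\ra$ shows that $dy\in\la y\ra$, as required.

Now let $p=5$. Subtracting \eqref{m2} from twice \eqref{m1} gives $\sg\om=0$. So $d^2y\otimes y=y\otimes d^2y$ and $d^2y=\kappa y$ for some $\kappa\in\FF$. Assume that $\dim B_2=2$. Since $\dl_4=4\dl_2+2\dl_2^2$, we may repeat the argument with $\dl_2$ in place of $d$. It shows that $y(\dl_2)=2(d+2)y$ is an eigenvector for $\dl_2^2$, which acts as $4\kappa(\kappa+4+4d)$. So either $\kappa=0$, or $(d+2)y$ is an eigenvector for $d$. In the latter case $\kappa=4$.
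\end{proof}

\begin{proof}[Proof of Theorem $\ref{highwater}$]
Only the last claim remains. Suppose that $h\in\FF[d]$ annihilates $B_2$ and write $dh=\sum\gm_j\dl_j$. By Lemma~\ref{cyclic}, $\sum\gm_jv_j=0$, and so $\Delta h(\Delta)a=-2\sum\gm_js_j$. This vector is fixed by $\theta^3$, and by $\theta$ if $\deg h=1$. Note that $2\theta\Delta=(\theta-1)^2$.

In the two exceptional cases of Lemma~\ref{jacobi}, the pair therefore satisfies $(t^3-1)(t-1)^6$ or $(t^3-1)(t^2-1)^2(t^2-t+1)$. Both divide $(t^6-1)^7$. Otherwise we may take $\deg h=1$, and the pair satisfies $(t-1)^3(t-\zeta)(t-\zeta^{-1})$ for some $\zeta$. If $\zeta$ has order $m\leq6$, this divides $(t^m-1)^5$.

If $\zeta$ has larger order, then $a_i=c(i)+\zeta^ie+\zeta^{-i}f$, where $c$ is a polynomial and $f=\tau_0e$. Suppose that $e\neq0$. By Lemma~\ref{interpolate}, $B$ contains a conic of axes through $a$. Let $x$ be its tangent vector. On $B$, the functional $(a,\cdot)$ is the baric homomorphism, so $(x,x)=2(a,x^2)=2(a,x)^2=0$. This contradicts Lemma~\ref{nonisotropic}. Hence $e=f=0$ and the pair satisfies $(t-1)^3$.
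\end{proof}

\section{Symmetric pairs}\label{sec:pairs}

We call a pair of axes \emph{toral} if $a_i=c+\zeta^ie+\zeta^{-i}f$ for all $i$, where $e\neq0$ and $\zeta$ has order greater than $6$.

\begin{proposition}\label{pairs}
Let $(a,b)$ be a symmetric pair of axes in an algebra $A$, with $|\rho|>6$. If $(\al,\bt)=(2,\frac12)$, assume that they are unit axes for a non-degenerate Frobenius form. Then $\bt=\frac12$, and the pair is toral or satisfies $(t^m-1)^k$ for some $m\leq6$.
\end{proposition}

\begin{proof}
By Theorem~\ref{highwater}, we need only consider case 1 of Theorem~\ref{known}. Let $\zeta$ be a root of $t^2-2\mu t+1$. If $\zeta=\pm1$, the pair satisfies $(t^2-1)^3$. Otherwise $a_i=c+\zeta^ie+\zeta^{-i}f$ with $f=\tau_0e$. As $a_0,\dots,a_6$ are distinct, the pair is toral.
\end{proof}

Suppose that a pair of unit axes satisfies $(t^m-1)^k$. Then the $k$th differences of the sequence $(a_{mi})_i$ vanish. By \eqref{tau} and \eqref{dihedral}, $\rho^{mi}\tau_0$ has degree $2$ in $a_{mi}$, and so
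\begin{equation}\label{unipotent}
(\rho^m-1)^{2k-1}=0 .
\end{equation}

\begin{proof}[Proof of Theorem $\ref{sakuma}$]
We may assume that $|\rho|$ is not small, and apply Proposition~\ref{pairs}. If the pair is toral, it lies on a conic of axes $a(t)$ by Lemma~\ref{interpolate}. The connected family $\tau_{a(t)}\tau_a$ contains $1$ and $\rho$, so $\rho\in H$.

Otherwise \eqref{unipotent} holds. As $|\rho|$ is not small, $p=0$ or $p>11$. There is a polynomial $a(t)$ of degree at most $4$ with $a(i)=a_{mi}$ for all $i\in\Z$. Each equation in Proposition~\ref{cubic} gives a polynomial in $t$ of degree at most $12$ with at least $13$ roots. So every $a(t)$ is a unit axis and, as before, $\rho^m\in H$.
\end{proof}

\section{The classification}\label{sec:classification}

In this section we prove Theorem~\ref{main}. Let $G=\Miy(X)$ and assume that $X$ contains a symmetric pair $(a,a_1)$ for which $|\rho|$ is not small. Then $\bt=\frac12$. By Theorem~\ref{sakuma}, the normal subgroup $G\cap H$ of $G$ is non-trivial, and so it is transitive on $X$. Hence $X$ lies in the orbit $Y:=Ha$. This is a smooth irreducible variety of unit axes which generates $A$. Since $\tau_{ha}\tau_a=h\tau_ah^{-1}\tau_a$, we have $\tau_b\tau_a\in H$ for all $b\in Y$.

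Let $W$ be the tangent space to $Y$ at $a$. Differentiating $b^2=b$ shows that $W\subseteq A_-$. We use \emph{generic} to mean lying in a suitable dense open set. By transitivity, whatever we prove about $a$ and $Y$ holds at every point of $Y$.

\begin{lemma}\label{notunipotent}
There is $b\in Y$ such that $\tau_b\tau_a$ is not unipotent.
\end{lemma}

\begin{proof}
Suppose not, and let $R$ be the unipotent radical of $H$. In characteristic not $2$, an automorphism of order $2$ of a connected reductive group inverts a non-trivial torus \cite{Vust, Richardson}. If $\tau_a$ inverts the image $\bar h$ of $h$ in $H/R$, then $\tau_{ha}\tau_a$ has image $\bar h^2$, and this must be unipotent. So $\tau_a$ centralises $H/R$, and $\rho\in R$. As $|\rho|$ is not small, $p=0$ or $p>11$, and so $|\rho^2|>6$.

The centre $Z$ of the nilpotent group $G\cap R$ is non-trivial and normal in $G$, hence transitive on $X$. Thus $G=Z\la\tau_a\ra$ and $\rho\in Z$. The subgroup generated by $\rho$ is then normal, so it too is transitive. Therefore $A$ is generated by the symmetric pair $(a,\rho a)$, which satisfies a power of $t-1$. By Theorem~\ref{known}, $A$ is baric. Both $(a,\cdot)$ and $(\rho a,\cdot)$ equal the baric homomorphism, contrary to non-degeneracy.
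\end{proof}

\begin{lemma}\label{generic}
For generic $b\in Y$, the axes $a$ and $b$ lie on a conic of axes contained in $Y$. A generic vector of $W$ is a multiple of the tangent vector of such a conic. Moreover, $b_-\in W$ for all $b\in Y$, and for each $x\in W$ there is an odd skew-adjoint derivation $D_x$ with $D_xa=x$.
\end{lemma}

\begin{proof}
Differentiating $\tau_bb=b$ shows that the map $b\mapsto\tau_ba$ from $Y$ to $Y$ has differential $2$ at $a$. So it is dominant, and $(a,b)$ is symmetric for generic $b$. By Lemma~\ref{notunipotent}, the characteristic polynomial of $\tau_b\tau_a$ is not constant on $Y$. Hence $(\tau_b\tau_a)^{60}$ is not unipotent for generic $b$. By Proposition~\ref{pairs} and \eqref{unipotent}, a generic pair $(a,b)$ is toral. Its conic lies in $Y$, as $a(t^2)=\tau_{a(t)}\tau_aa$.

For such $b$, we have $b_-=\frac12(\zeta-\zeta^{-1})(e-f)\in W$. So $b\mapsto b_-$ maps $Y$ to $W$. It is dominant, since its differential at $a$ is the identity. The last claim follows from Lemma~\ref{conic}, because \eqref{Dx} is linear in $x$.
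\end{proof}

The next lemma is essentially due to Desmet \cite{Desmet}. We include a short proof for non-degenerate forms.

\begin{lemma}\label{jordan}
Let $J$ be an algebra with a non-degenerate Frobenius form, spanned by a set $Y$ of idempotents and possibly an identity. Suppose that, for each $a\in Y$, we have $J=\la a\ra\oplus J_0(a)\oplus J_{1/2}(a)$ and the map negating the last summand is an automorphism. Suppose also that, for all $a,b\in Y$, some odd derivation $D$ maps $a$ to $b_-$. Then $J$ is a Jordan algebra.
\end{lemma}

\begin{proof}
The product of two elements of $J_0(a)$ is even and orthogonal to $a$. So multiplication by an even element preserves the eigenspaces of $a$, and hence
\[
[L_b,L_a]=[L_{b_-},L_a]=[[D,L_a],L_a]=\tfrac14D .
\]
Thus $[L_x,L_y]$ is a derivation for all $x,y\in J$. It is skew-adjoint, so the cyclic sum of $([L_x,L_y]u,vw)$ over $u,v,w$ is zero. Since $([L_x,L_y]u,u')=([L_u,L_{u'}]x,y)$, non-degeneracy gives
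\[
[L_u,L_{vw}]+[L_v,L_{wu}]+[L_w,L_{uv}]=0 .
\]
It follows that the homogeneous map $u\mapsto[L_u,L_{u^2}]$ is additive. It vanishes on idempotents, and so on $J$.
\end{proof}

\begin{proposition}\label{caseJordan}
If $V(x)=0$ for all $x\in W$, then $A$ is a Jordan algebra.
\end{proposition}

\begin{proof}
By Lemma~\ref{conic}, a conic in $Y$ through $a$ spans the subalgebra $\la a,x,U\ra$. So $ab\in\la Y\ra$ and $b_\al=0$ for generic $b\in Y$, and hence for all $b\in Y$. Thus $A=\la Y\ra$ and $A_\al=0$. Now apply Lemmas~\ref{generic} and \ref{jordan}.
\end{proof}

For the rest of the section, assume that $V$ does not vanish on $W$. By Lemmas~\ref{conic} and \ref{nonisotropic}, $\al\neq2$. Put $\gm(y)=q^2(y,y)/(2-\al)$. By Lemmas~\ref{conic} and \ref{generic}, the homogeneous identities
\begin{equation}\label{homog}
V(y)y=\gm(y)y,\qquad\big(V(y)^2\big)_0=2(1-\al)\gm(y)U(y)
\end{equation}
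hold for generic $y\in W$, and hence for all $y\in W$.

\begin{lemma}\label{constant}
There is $u\in A_0$ such that $U(x)=(x,x)u$ for all $x\in W$.
\end{lemma}

\begin{proof}
Let $x,y\in W$, $w\in A_0$ and $v\in A_\al$. Apply $D_x$ to $wv$ using \eqref{Dx}, and pair the result with $y$. This gives
\[
(xy,wv)=(xv,yw)-2q(xw,yv).
\]
The left-hand side is symmetric in $x$ and $y$, and $1+2q=2\al\neq0$. So $(xv,yw)=(xw,yv)$ and $(xy,wv)=2(1-\al)(xw,yv)$. Take $v=V(y)$, so that $yv=\gm(y)y$. As the form is non-degenerate on $A_0$, we obtain
\[
\big(V(x,y)V(y)\big)_0=\kappa\,(y,y)U(x,y),\qquad\text{where }\kappa=\tfrac{2(1-\al)q^2}{2-\al}\neq0 .
\]
On the other hand, linearising the second identity in \eqref{homog} gives
\[
2\big(V(x,y)V(y)\big)_0=\kappa\big((x,y)U(y)+(y,y)U(x,y)\big).
\]
Hence $(y,y)U(x,y)=(x,y)U(y)$. Together with the same equation with $x$ and $y$ interchanged, this yields
\[
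(x,y)\big((y,y)U(x)-(x,x)U(y)\big)=0 .
\]
Fix $y$ with $(y,y)\neq0$ and cancel the non-zero polynomial $x\mapsto(x,y)$.
\end{proof}

\begin{lemma}\label{unit}
There is an element $z$ which acts on $A$ as $1+\al$, such that $A=\la Y,z\ra$, $A_0(a)=\la z-(1+\al)a\ra$ and $(z,z)=3(1+\al)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{nonisotropic} and \eqref{homog}, every conic in $Y$ through $a$ has $V\neq0$. By Lemma~\ref{constant}, the element $z$ of Lemma~\ref{conic} is the same for all these conics. Call it $z_a$. The space $\la z_a\ra$ is determined by the subalgebra which any one of the conics generates. So $\la z_a\ra=\la z_b\ra$ for generic $b$. As any two dense open subsets of $Y$ meet, this holds for all $b\in Y$.

Put $z=z_a$. The subalgebra generated by a conic in $Y$ is spanned by the conic and $z$. By density, $\la Y,z\ra$ contains all products of two elements of $Y$, and it is the sum of the subalgebras generated by the conics through $a$. So $z$ acts on it as $1+\al$. It is therefore a subalgebra and equals $A$. The remaining claims follow from Lemma~\ref{conic}.
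\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Proposition~\ref{caseJordan}, we may assume that Lemma~\ref{unit} applies. We first define an algebra $(J,*)$, an element $\one$ and a linear form $T$.

If $\al\neq-1$, let $(J,*)=A$, $\one=z$ and $T(x)=(z,x)/(1+\al)$. If $\al=-1$, then $p\neq3$. Here $(z,b)=(zb,b)=0$ for all $b\in Y$ and $(z,z)=0$, so $z=0$. We let $J=A\oplus\la\one\ra$, where $\one$ annihilates $J$ and spans the radical of the form, and
\[
x*y=xy+\tfrac13(x,y)\one\qquad(x,y\in A).
\]
We put $T(A)=0$ and $T(\one)=3$, and replace each $b\in Y$ by the idempotent $b+\frac13\one$. In both cases $J=\la Y,\one\ra$ and
\[
\one*x=(1+\al)x,\qquad T(x*y)=(x,y),\qquad T(\one)=3 .
\]
The maps $\tau_a$ and $D_x$ act on $J$ as an automorphism and a derivation of all this structure.

As $\al\neq2,\frac12$, we may use \eqref{form} to define a bilinear form $T(x,y)$, and then \eqref{star} to define a product $x\cdot y$. Then $T(\one,x)=T(x)$ and $\one\cdot x=x$. By \eqref{assoc}, $T(\cdot,\cdot)$ is a Frobenius form for $(J,\cdot)$. A vector in its radical lies in $\ker T$ and in the radical of $(\cdot,\cdot)$, so it is zero.

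Now $T(a)=1$ and $T$ vanishes on $A_\al\oplus A_-$. So $a\cdot a=a$, and the eigenspaces of $a$ in $(J,\cdot)$ are
\[
J_1(a)=\la a\ra,\qquad J_0(a)=\la\one-a\ra\oplus A_\al,\qquad J_{1/2}(a)=A_- .
\]
By Lemma~\ref{jordan}, $(J,\cdot)$ is a Jordan algebra.

For $v\in A_\al$, the square $v\cdot v$ lies in $\la a,\one\ra\cap J_0(a)$ and so equals $\frac12T(v,v)(\one-a)$. Thus $J_0(a)$ is a non-degenerate spin factor. Since $A_\al\neq0$, we can write $\one$ as a sum of three orthogonal primitive idempotents $c_1=a$, $c_2$ and $c_3$, each of trace $1$. The Peirce spaces $J_{ij}$, $i<j$, are non-degenerate, and $w\cdot w=\frac12T(w,w)(c_i+c_j)$ for $w\in J_{ij}$. So $c_i$ and $c_j$ are strongly connected whenever $J_{ij}\neq0$.

As $A_-\neq0$, some $J_{ij}$ is non-zero. If only one is, then $J$ is the direct sum of $\FF$ and a spin factor. Otherwise, Jacobson's Coordinatisation Theorem \cite[Chapter III]{Jacobson} gives $J\cong H_3(C)$, for an alternative algebra $C$ with involution. The symmetric elements of $C$ are the scalars and its norm is non-degenerate, so $C$ is a composition algebra. Hence $(J,\cdot)$ is a cubic Jordan algebra with trace $T$, and $(J,*)=J_\al$ by construction.
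\end{proof}

\section{Sporadic groups}\label{sec:sporadic}

Let $(A,X)$ be as in Theorem~\ref{sporadic}. We may extend scalars to an algebraically closed field.

\begin{lemma}\label{powers}
Let $\rho$ be a product of two Miyamoto involutions, of odd order $n>6$ not divisible by $p$. If $\rho^r$ is conjugate to $\rho$ in $\Aut(A)$, then $r\equiv\pm1\pmod n$.
\end{lemma}

\begin{proof}
Write $\rho=\tau_b\tau_a$. Replace $b$ by $\tau_ba$, and so $\rho$ by $\rho^2$. The pair is now symmetric and satisfies $t^n-1$. If $(\al,\bt)=(2,\frac12)$, then $(a,a)=(b,b)\neq0$ and we scale this to be $1$. The pair cannot satisfy $(t^m-1)^k$ with $m\leq6$: as $t^n-1$ is separable, it would then satisfy $t^m-1$. So it is toral by Proposition~\ref{pairs}, and $\zeta$ has order $n$.

We claim that every eigenvalue of $\rho$ is $\zeta^j$ for some $|j|\leq2$. Since $\rho^i=\tau_i\tau_0$, this is true on any space where $\tau_i$ is given by an expression of degree $2$ in $a_i$. For type $(2,\frac12)$, we use \eqref{tau}. Otherwise, let $B=\lla a,b\rra$. On $A/B$, the operator $L_{a_i}$ has at most three eigenvalues, so $\tau_i$ is a fixed quadratic polynomial in it. On $B$, the claim follows from Theorem~\ref{known}.

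Now $\rho$ is inverted by $\tau_0$ and $\rho e=\zeta^2e$. So the set of non-zero exponents $j$ which occur is $\{\pm2\}$ or $\{\pm1,\pm2\}$. It is stable under multiplication by $r$ modulo $n$. As $n$ is odd and $4\not\equiv\pm1,\pm2$, we have $r\equiv\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{sporadic}$]
Suppose that $G=\Miy(X)$ is one of the seven groups. Some conjugacy class of involutions of $G$ consists of Miyamoto involutions. An element of odd order which is inverted by a member of this class is a product of two of its members. We use the following subgroups, taking all facts about $G$ from \cite{Atlas}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
G&\text{Subgroups}&n\\\hline
J_1,\ O'N&11{:}10,\ 19{:}6\ \ (\text{in }J_1)&11,\ 19\\
J_3&L_2(16){:}2&15,\ 17\\
Ly&37{:}18,\ 67{:}22&37,\ 67\\
Th&13{:}6,\ 19{:}18&13,\ 19\\
Ru&(2^2\times Sz(8)){:}3&7,\ 13
\end{array}
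\]
These groups have one class of involutions, except for $Ru$. Its two classes are represented by an involution of $Sz(8)$ and by the product of this with an involution of the factor $2^2$. So, for each listed $n$, every involution of $G$ inverts an element $\rho$ of order $n$ which is conjugate to a power other than $\rho^{\pm1}$. The two values of $n$ in each row are coprime, so one of them contradicts Lemma~\ref{powers}.

Finally, let $G=J_4$. Both classes of involutions meet the subgroup $11^{1+2}{:}(5\times2S_4)$, and each involution of this subgroup inverts a non-central element $\rho$ of $11^{1+2}$. Such elements lie in the rational class $11B$. So $p=11$ by Lemma~\ref{powers}. As in that lemma, we may assume that $\rho$ comes from a symmetric pair which satisfies $t^{11}-1=(t-1)^{11}$. By Proposition~\ref{pairs}, this pair satisfies $(t-1)^5$. For type $(2,\frac12)$, we get $(\rho-1)^9=0$ from \eqref{unipotent}. For the other types, the same argument applies on $A/B$, and $\dim B\leq6$. Either way, $(\rho-1)^9$ has rank at most $6$.

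However, $\rho$ lies in a subgroup $2^{11}{:}M_{24}$. The non-trivial characters of $2^{11}$ which occur in $A$ form a non-empty union of $M_{24}$-orbits, so there are at least $759$ of them. Since $\rho$ fixes at most one, $A$ contains a free module of rank at least $68$ for the cyclic group generated by $\rho$. So $(\rho-1)^9$ has rank greater than $6$, a contradiction.
\end{proof}

\end{document}
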